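\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ai}{{\rm Ai}}

\begin{document}

\title{How the interface tensions vanish at the deconfining phase transition
for a matrix model of a $SU(N)$ gauge theory at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a matrix model for deconfinement, the terms of order $N^2$ in the interface
tensions are known to vanish at the transition temperature $T_d$. We compute
what remains, using upper and lower bounds which meet. At $T_d$ the
order-disorder interface tension grows as $N^{5/6}$, and not as $N$, with a
coefficient fixed by a series of Airy functions. The order-order interface
tension of charge $k$ is $N^{5/6}$ times an explicit function of $k/N$, and to
this order wetting is perfect if and only if $1/4\le k/N\le 3/4$. At infinite
$N$ the order-order interface tension vanishes as $(T-T_d)^{3/5}$. In that limit
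it is proportional to $\min(k,N-k)$, so Casimir scaling fails.
\end{abstract}
\maketitle

\section{Introduction}

At its deconfining temperature $T_d$, a $SU(N)$ gauge theory with three or more
colors has one confined vacuum and $N$ deconfined vacua. The cost of passing
between them is measured by the order-disorder interface tension $\alpha_{od}$,
and by the order-order interface tensions $\alpha_k$, where $k$ is a $Z(N)$
charge. The latter govern spatial 't Hooft loops \cite{KKS}, and at high
temperature obey Casimir scaling, $\alpha_k\propto k(N-k)$ \cite{pert}.

Near $T_d$ these quantities can be studied in a matrix model for the eigenvalues
of the thermal Wilson line \cite{MMO,D1,D2}. Pisarski and Skokov \cite{PS}
solved its thermodynamics at infinite $N$. They found a Gross-Witten-Wadia
transition \cite{GWW}, like that on a small sphere \cite{sphere}: at $T_d$ the
potential does not depend on the Polyakov loop until the loop reaches $\frac12$.
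The same happens in a wide class of models \cite{NPS}, and it suggests that
interfaces cost nothing \cite{DLP}.

Lin, Pisarski, and Skokov \cite{LPS} showed that $\alpha_{od}/N^2$ and
$\alpha_k/N^2$ do vanish at $T_d$ when $N=\infty$. The rates at which they
vanish were only estimated. Numerical results for the barrier suggested
$\alpha_{od}\sim N$. Trial profiles gave $\alpha_k\sim(T-T_d)^{3/5}$ when
$k/N\to0$, but $\alpha_k\sim(T-T_d)^{1/5}$ at fixed $k/N$, so the two limits
appeared not to commute. Whether the model obeys Casimir scaling was left open.
We know of no later work on these questions.

In this paper we answer them, minimizing over all profiles of all eigenvalues.
At $T=T_d$, for $N\to\infty$ and $k/N\to\Delta$, we find
\begin{equation}\label{main1}
\alpha_{od}\simeq\frac{4-2\sqrt2}{3}\,\sqrt\kappa\,A\,N^{5/6},\qquad
\alpha_k\simeq F(\Delta)\,\sqrt\kappa\,A\,N^{5/6}.
\end{equation}
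Here $A$ is the normalization in Eq.~\eqref{sigma}, $\kappa\approx2.37$ is
defined in Eq.~\eqref{kappa}, and $F(\Delta)=F(1-\Delta)$ in Eq.~\eqref{F}. The
ratio $\alpha_k/(2\alpha_{od})$ tends to one, which is known as perfect wetting
\cite{FP}, precisely when $\frac14\le\Delta\le\frac34$. If instead $N\to\infty$
first and then $T\to T_d^+$,
\begin{equation}\label{main2}
\alpha_k\simeq\frac{2}{3\sqrt3}
\left[\frac{45\pi}{2}(\lambda-1)\right]^{3/5}A\,N\min(k,N-k),
\end{equation}
where $\lambda-1\propto T-T_d$. The exponent is $3/5$ for every $\Delta$.

The power $5/6$ has a simple origin. At the transition the eigenvalue density
has a double zero, and the nearest eigenvalues are a distance $\sim N^{-1/3}$
from it. The discreteness of the eigenvalues contributes $\sim N^{-2}$ per unit
angle to the potential divided by $N^2$. This contribution is insensitive to the
density, except near the zero. Thus the flat potential acquires a dip of depth
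$\sim N^{-2}N^{-1/3}$ at its edge. An interface tension goes like the square
root of the barrier, which gives $N^2N^{-7/6}$.

We set up the model in Sec.~\ref{sec:rev} and compute the interface tensions in
Sec.~\ref{sec:int}. The computation at $T_d$ uses a reduction to two variables,
which is derived in Sec.~\ref{sec:fin}. We compare with the lattice in the
Conclusions, Sec.~\ref{sec:con}.

\section{Review of the matrix model}\label{sec:rev}

The Wilson line has eigenvalues $e^{i\theta_i}$, where $\theta_i=2\pi q_i$ and
$\sum_iq_i=0$. The model is treated in mean field theory, with the free energy
density \cite{LPS}
\begin{equation}
\left(\frac{2\pi T}{g}\right)^2\sum_i(\nabla q_i)^2
+\sum_{i,j}\left[-d_1\,|q_{ij}|(1-|q_{ij}|)+d_2\,q_{ij}^2(1-|q_{ij}|)^2\right],
\end{equation}
where $q_{ij}=q_i-q_j$. The coefficients $d_1(T)$ and $d_2(T)$ are positive, and
$\lambda=3d_2/(\pi^2d_1)$ increases with $T$, with nonzero slope. At infinite
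$N$ the transition is at $\lambda=1$.

We write $\av{\cdot}$ for the average over $i$, and $\|v\|_N^2=\av{v^2}$. The
Polyakov loops are $\ell_n=\av{e^{in\theta}}$, and we set
$w=2\ell_1=be^{i\phi}$. By Fourier expansion the potential is a constant plus
$d_1N^2E/(2\pi^2)$, where
\begin{gather}
E=2\sum_{n\ge1}\left(\frac1{n^2}-\frac{\lambda}{n^4}\right)|\ell_n|^2
=D-\lambda R-\frac{\lambda-1}{2}\,b^2,\label{E}\\
D=2\sum_{n\ge2}\frac{|\ell_n|^2}{n^2},\qquad
R=2\sum_{n\ge2}\frac{|\ell_n|^2}{n^4}\le\frac D4 .
\end{gather}

Any path can be folded by reflections, at no cost, into the region
$\theta_1\le\dots\le\theta_N\le\theta_1+2\pi$. We stay in this region, and put
$\theta_{i+N}=\theta_i+2\pi$. The $Z(N)$ transform of charge $k$ is
$\theta_i\to\theta_{i-k}+2\pi k/N$. Its fixed point is the confined
configuration, $\theta_i=x_i\equiv(2i-1)\pi/N-\pi$.

A vacuum is a global minimum of $E$. The interface tension is the least free
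energy per unit area of a profile which joins two vacua. Optimizing the
parametrization of the profile gives, as usual,
\begin{equation}\label{sigma}
\alpha=AN^2\sigma,\qquad A=\frac T\pi\sqrt{\frac{2d_1}{g^2N}},\qquad
\sigma=\inf\int dt\,\sqrt U\,\|\dot\theta\|_N,\qquad U=E-E_{\min}.
\end{equation}
For $\sigma_k$ the path joins a deconfined vacuum to its transform of charge
$k$, and for $\sigma_{od}$ it joins a deconfined vacuum to $x$. We call the
integral the cost of the path. By charge conjugation we can take $k\le N/2$.
Trial paths need not be traceless, since subtracting $\av\theta$ preserves $E$
and shortens the path.

At finite $N$ it is convenient to replace the eigenvalue density by the
staircase
\begin{equation}
C(y)=x_i+\pi/N\quad\text{for}\quad\theta_i<y<\theta_{i+1},
\end{equation}
whose values lie in the lattice $\Lambda=\pi+(2\pi/N)\mathbb Z$. The smooth
density $1+b\cos(y-\phi)$ corresponds to
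\begin{equation}
X_w(y)=y+b\sin(y-\phi).
\end{equation}
For periodic functions, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the measure
$dy/2\pi$. When $w=2\ell_1$ and $\av\theta=0$, the difference $S=C-X_w$ has only
harmonics with $|n|\ge2$, of modulus $|\ell_n/n|$. Hence $D=\|S\|^2$.

We need three elementary facts. First, for any ordered $\theta$ and any complex
$w=be^{i\phi}$,
\begin{equation}\label{harm}
\|C-X_w\|^2=\frac{\pi^2}{3N^2}+\frac{b^2}2+\av{(\theta-x)^2-2b\cos(\theta-\phi)}.
\end{equation}
Indeed, the two sides agree at $\theta=x$, and the derivative of each with
respect to $\theta_i$ is $2[X_w(\theta_i)-x_i]/N$. For $w=0$ this is the
familiar statement that a Coulomb gas in one dimension is harmonic
\cite{Baxter}.

Second, for $1<b\le2$ the slope of $X_w$ is below $-(b-1)/2$ on an interval of
length $\sqrt{b-1}$, while $C$ never decreases. Therefore
\begin{equation}\label{wall}
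D\ge c\,(b-1)^{7/2},\qquad b\ge1.
\end{equation}
Throughout, $c$ denotes various positive constants.

Third, two ordered configurations satisfy
$\av{|\theta-\tilde\theta|}=\int|C-\tilde C|\,dy/2\pi$. The differences
$\theta_i-\tilde\theta_i$ are bounded, so if $\|C-\tilde C\|=O(1/N)$, the
straight segment between them has length $O(N^{-1/2})$. Along this segment the
staircase lies between $C$ and $\tilde C$.

\section{Interface tension}\label{sec:int}

\subsection{Interface tension at $T_d$}

The natural measure of temperature at large but finite $N$ is
\begin{equation}
\tau=\tfrac12(\lambda-1)N^{7/3}.
\end{equation}
We show in Sec.~\ref{sec:fin} that the transition occurs at
$\tau=-\kappa+o(1)$, where
\begin{equation}\label{kappa}
\kappa=2^{7/3}\max_{0\le t\le t_1}\Psi(t),\qquad
\Psi(t)=\sum_{p\ge1}\frac{(-1)^{p+1}}{p^{7/3}}\,\Ai(-p^{2/3}t),\qquad
t_1=\left(\frac{3\pi}2\right)^{2/3}.
\end{equation}
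We also show that if $T\ge T_d$, $\tau$ has a finite limit, and $k/N\to\Delta$,
then
\begin{gather}
\lim_{N\to\infty}N^{7/6}\sigma=\inf\int dt\,\sqrt{\mu(b)\,G(\dot w)},\label{red}\\
\mu(b)=\kappa+\tau(1-b^2),\qquad
G(\dot w)=\frac{\dot b^2}{1+s}+\frac{b^2\dot\phi^2}{s(1+s)},\qquad
s=\sqrt{1-b^2}.\label{G}
\end{gather}
The infimum is over curves in the unit disc. They run from $w=1$ to $0$ for
$\sigma_{od}$, and from $1$ to $e^{2\pi i\Delta}$ for $\sigma_k$. The radial
part of $G$ is the kinetic term of the $b$-mode in Ref.~\cite{LPS}.

To evaluate $\kappa$, expand the Airy functions and sum over $p$ in the sense of
Abel, using $\sum_p(-1)^{p+1}p^{-z}=(1-2^{1-z})\zeta(z)$. This gives
\begin{equation}
\Psi(t)=0.30304+0.20338\,t-0.03383\,t^3-0.00909\,t^4
+0.00015\,t^6-0.00003\,t^7+\cdots,
\end{equation}
which converges for $t<t_1\approx2.81$. For $2\le t\le t_1$, the bound
$|\Ai|<0.536$ gives directly $\Psi<\Ai(-2)+0.223<0.46$. The maximum is
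$\Psi\approx0.470$, at $t\approx1.19$, and so $\kappa\approx2.37$.

At $T_d$ we have $\mu=\kappa b^2$. The line element in Eq.~\eqref{red} is then
$\sqrt\kappa\,dl$, where
\begin{equation}
dl^2=d\varrho^2+r^2d\phi^2,\qquad d\varrho=-\frac{s\,ds}{\sqrt{1+s}},\qquad
r=(1-s)\sqrt{\frac{1+s}{s}}.
\end{equation}
The radius $r$ increases from zero at the center of the disc to infinity at its
edge. The order-disorder interface is a radial line, of length
$\int_0^1s\,ds/\sqrt{1+s}=(4-2\sqrt2)/3$. This is the first result in
Eq.~\eqref{main1}, $\alpha_{od}\approx0.60\,AN^{5/6}$.

For the order-order interface, consider a curve on which the least value of $r$
is $J$. By the Schwarz inequality,
$dl\ge J|d\phi|+\sqrt{1-J^2/r^2}\,|d\varrho|$. Its length is therefore at least
\begin{equation}\label{F}
F(\Delta)=\min_{J\ge0}\left[2\pi\Delta J
+2\int_{r(s)>J}\frac{s\,ds}{\sqrt{1+s}}\sqrt{1-\frac{J^2}{r(s)^2}}\,\right],
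\qquad\Delta\le\frac12 .
\end{equation}
The derivative of the bracket with respect to $J$ is $2\pi\Delta-\Theta(J)$,
where
\begin{equation}
\Theta(J)=2\int_{r>J}\frac{J\,d\varrho}{r\sqrt{r^2-J^2}}
=2\int_0^{\pi/2}d\nu\,\frac{d\varrho}{dr}\bigg|_{r=J/\cos\nu},\qquad
\frac{d\varrho}{dr}=\frac{2s^{5/2}}{1+s+2s^2}.
\end{equation}
This is also the angle swept out by the curve which saturates the Schwarz
inequality. Now $d\varrho/dr$ falls monotonically from $\frac12$ at the center
to $0$ at the edge. Hence $\Theta(J)$ falls monotonically from $\pi/2$ to $0$.

There are thus two cases. If $\Delta<\frac14$, the minimum is at the unique
$J>0$ with $\Theta(J)=2\pi\Delta$. It is attained by a curve which avoids the
confined phase, and $F(\Delta)<2(4-2\sqrt2)/3$. If $\Delta\ge\frac14$, the
minimum is at $J=0$. It is attained by two radial lines, and
$F(\Delta)=2(4-2\sqrt2)/3$. This establishes the second result in
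Eq.~\eqref{main1}, and the threshold for perfect wetting.

For small $\Delta$ the minimum is at large $J$, where the bracket is
$2\pi\Delta J+8/(15J^4)$. Then
\begin{equation}
F(\Delta)\simeq\tfrac52\,15^{-1/5}\,(2\pi\Delta)^{4/5},\qquad\Delta\to0.
\end{equation}
Neither this power nor the plateau is compatible with Casimir scaling.

\subsection{Interface tension at $T>T_d$}

Now fix $\lambda$ slightly above one and let $N\to\infty$. We use the stationary
density $\rho_0$ of Ref.~\cite{PS}. It is even, vanishes in a gap
$|y-\pi|<\epsilon$, and is smooth and bounded away from zero elsewhere. Its
first loop is $b_0/2$, and
\begin{equation}\label{eps}
b_0=1+O(\epsilon^2),\qquad
\lambda-1=\frac{2\epsilon^5}{45\pi}\left[1+O(\epsilon^2)\right].
\end{equation}
Let $E_0$ be the value of $E$ for $\rho_0$. Let $C_0$ and $S_0$ be the analogues
of $C$ and $S$ for $\rho_0$ rotated by $\phi$.

Let $\Phi(y)$ be the variation of $E$ with respect to the density at $\rho_0$.
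By stationarity we can take it to vanish outside the gap. It has a continuous
derivative, and inside the gap $\Phi''''=2\lambda$, because the pair potential
is a quartic polynomial. Therefore, inside the gap,
\begin{equation}
\Phi(y)=\frac\lambda{12}\left[\epsilon^2-(y-\pi)^2\right]^2,\qquad
\Gamma\equiv\int_{\rm gap}dy\,\sqrt\Phi=\frac{2\sqrt\lambda}{3\sqrt3}\,\epsilon^3 .
\end{equation}
Carrying one eigenvalue across the gap costs $\Gamma/N$. This is the trial path
of Ref.~\cite{LPS} for $\Delta\to0$. (Our value is larger than theirs by
$\sqrt2$. With $d_2=2\pi^2T^4/3$ and $\epsilon\to\pi$ it reproduces the one loop
result \cite{pert}.) We now show that for $0<\Delta\le\frac12$,
\begin{equation}\label{above}
\left[1-O(\epsilon^{1/3})\right]\Gamma\Delta\le\liminf_{N\to\infty}\sigma_k
\le\limsup_{N\to\infty}\sigma_k\le\Gamma\Delta,
\end{equation}
uniformly in $\Delta$. Together with Eq.~\eqref{eps}, this is
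Eq.~\eqref{main2}.

We first confine the path to $b\approx1$. Let $\eta=K\epsilon^{1/3}$, with $K$ a
large constant. Discretizing the density $1+\cos y$ shows that
$E_{\min}\le-(\lambda-1)/2+O(1/N)$. By Eqs.~\eqref{E} and \eqref{wall}, it
follows that $U\ge c\,\eta\,\epsilon^5$ whenever $|b-1|\ge\eta$. In particular
every vacuum has $|b-1|<\eta$. Since $|\dot w|\le2\|\dot\theta\|_N$, a path
which reaches $|b-1|=2\eta$ costs at least $cK^{3/2}\epsilon^3$. This exceeds
$\Gamma$ for large $K$, so we may assume $|b-1|\le2\eta$.

Next we bound the potential. Put $P=\av{\Phi(\theta-\phi)}$ and $\beta=b-b_0$.
Since $E$ is quadratic in the density,
\begin{equation}\label{quad}
E-E_0\ge P+\left(1-\frac\lambda4\right)\|S-S_0\|^2-\frac{\lambda-1}2\,\beta^2 .
\end{equation}
The last term is negative, but the others control it. By Eq.~\eqref{E}, the
first harmonic of $\Phi$ is $(\Phi,\cos y)=-(\lambda-1)b_0$. Setting $\phi=0$
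for the moment,
\begin{equation}
P=(\Phi,C'-C_0')=-(\lambda-1)\,b_0\,\beta-(\Phi',S-S_0).
\end{equation}
Multiply by $\beta$, and use $\|\Phi'\|^2=O(\epsilon^7)$ and
$\lambda-1\sim\epsilon^5$. This gives
$(\lambda-1)\beta^2/2\le|\beta|P/b_0+O(\epsilon^2)\|S-S_0\|^2$, and so
\begin{equation}\label{stab}
E-E_0\ge[1-O(\eta)]\,P+\tfrac12\|S-S_0\|^2 .
\end{equation}

For the upper bound, let $Q$ be the inverse of the function $C_0$ at $\phi=0$.
Take $\theta_i=\phi+Q(x_i-\phi)$, and increase the parameter $\phi$ by
$2\pi k/N$. This produces the transform of charge $k$. On $k$ occasions an
argument of $Q$ reaches the discontinuity due to the gap. Each time, we hold
$\phi$ fixed and move that eigenvalue across. Throughout, $|C-C_0|\le2\pi/N$,
and so $E-E_0=\av{\Phi(\theta-\phi)}+O(N^{-2})$. With Eq.~\eqref{stab} this
shows that
\begin{equation}\label{Emin}
E_0\le E_{\min}\le E_0+O(N^{-2}).
\end{equation}
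Each crossing then costs $\Gamma/N+O(N^{-3/2})$. The rest of the path has
bounded length, and costs $O(1/N)$. Finally, a true vacuum has
$\|C-C_0\|=O(1/N)$, by Eqs.~\eqref{stab} and \eqref{Emin} and the bound on
$\beta$. It is therefore joined to our path by a segment of length
$O(N^{-1/2})$. Altogether $\sigma_k\le\Gamma k/N+O(N^{-1/2})$.

For the lower bound, take a small $\delta>0$, and let $H(y)$ satisfy
$H'=\max(\sqrt\Phi-\delta,0)$. Along any path, with $\phi=\arg w$ continuous,
define
\begin{equation}
W=\av{H(\theta-\phi)},\qquad\dot W=\av{H'\dot\theta}-\dot\phi\,\av{H'} .
\end{equation}
Let $m$ be the fraction of eigenvalues in the rotated gap. Since
$|\dot\phi|\le3\|\dot\theta\|_N$, the Schwarz inequality gives
$|\dot W|\le(1+3\sqrt m)\sqrt P\,\|\dot\theta\|_N$. We claim that at large $N$
\begin{equation}\label{cal}
|\dot W|\le[1+O(\eta)]\sqrt U\,\|\dot\theta\|_N .
\end{equation}
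If $U\ge\epsilon^3$ this is clear, since $P=O(\epsilon^4)$. If $U<\epsilon^3$,
then $D=O(\epsilon^3)$. Between the intervals of length $\epsilon$ on the two
sides of the gap, $S$ rises by at least $2\pi m-O(\epsilon)$, so
$m=O(\epsilon)$. Further, $\dot W=0$ unless some eigenvalue has
$\Phi>\delta^2$. In that case $P\ge\delta^2/N\gg N^{-2}$, and
Eqs.~\eqref{stab} and \eqref{Emin} give $U\ge[1-O(\eta)]P$. This proves
Eq.~\eqref{cal}.

Now $H$ is a periodic function plus $\Gamma_\delta\,y/2\pi$, where
$\Gamma_\delta\to\Gamma$ as $\delta\to0$. The periodic part contributes equally
to $W$ at the two ends of the path. As $\av\theta=0$, the linear part
contributes $-\Gamma_\delta\,\phi/2\pi$. The phase changes by $2\pi k/N$ modulo
$2\pi$, so $W$ changes by at least $\Gamma_\delta k/N$. Integrating
Eq.~\eqref{cal}, and taking $N\to\infty$ and then $\delta\to0$, we obtain
Eq.~\eqref{above}.

Thus the limits $\Delta\to0$ and $T\to T_d$ commute at infinite $N$. The cheap
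path keeps the shape of the distribution and rotates it. At $\epsilon=0$ this is
the shift mode, which Ref.~\cite{LPS} discarded because its kinetic energy
diverges. The divergence does no harm, because each eigenvalue which crosses the
gap raises $E$ only by $O(1/N)$.

\section{Finite $N$ near $T_d$}\label{sec:fin}

It remains to derive Eqs.~\eqref{kappa} and \eqref{red}. In this section $\tau$
is bounded.

\subsection{The best staircase}

We start by minimizing Eq.~\eqref{harm} at fixed $w$. Each eigenvalue can be
treated separately, and the minimum is at
\begin{equation}\label{kep}
\theta_i(w)=\pi+\phi+\xi(x_i-\pi-\phi),\qquad\xi(M)-b\sin\xi(M)=M .
\end{equation}
This is Kepler's equation. For $b>1$ and $0\le M<2\pi$, the minimizing root is
the one in $[\xi_0,2\pi-\xi_0)$, where $\xi_0=b\sin\xi_0$ and $0<\xi_0<\pi$. For
$b\le1$ we set $\xi_0=0$. Since $\xi(M)$ increases, the $\theta_i(w)$ are
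ordered. Call their staircase $C_w$, and define
\begin{equation}
S_w=C_w-X_w,\qquad h(w)=\|S_w\|^2-\frac{\pi^2}{3N^2}.
\end{equation}

We also use $\xi=y-\pi-\phi$ as a coordinate on the circle. Outside the window
$|\xi|<\xi_0$, $C_w$ is the point of $\Lambda$ nearest to $X_w$. Inside, it is
constant, and $|S_w|\le2\pi/N+O((b-1)^{3/2})$. Everywhere
$|S_w|\ge{\rm dist}(X_w,\Lambda)$. Expanding the square of this distance in a
Fourier series, and using Bessel's integral \cite{Watson},
\begin{equation}\label{bes}
h(w)\ge\frac4{N^2}\sum_{p\ge1}\frac{(-1)^p}{p^2}\,J_{pN}(pNb)\cos(pN\phi).
\end{equation}
Equality holds for $b\le1$. It also holds for $\phi=0$ and $b\le b_*$, where
$b_*$ is the value at which the minimum of $\xi-b\sin\xi$ on $[0,\pi]$ equals
$-\pi/N$. In the variable $t=2^{1/3}N^{2/3}(b-1)$, $b_*$ tends to $t_1$, and
there $\xi_0^2\simeq3(3\pi/N)^{2/3}$.

We use the following properties of Bessel functions. For all $z\ge0$,
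$|J_n(z)|<0.675\,n^{-1/3}$ \cite{Landau}. For $0\le b\le1$,
$0\le J_n(nb)\le J_n(n)<0.4474\,n^{-1/3}$, and $J_n(nb)$ is exponentially small
in $n$ if $b$ stays away from one. Lastly,
$n^{1/3}J_n(n+zn^{1/3})\to2^{1/3}\Ai(-2^{1/3}z)$, uniformly for bounded $z$
\cite{Watson}.

The first property of $h$ which we need is
\begin{equation}\label{hmin}
\min_wh(w)=-[\kappa+o(1)]\,N^{-7/3}.
\end{equation}
For $b\le1$, the terms with $p=1$ and $2$ in the sum of Eq.~\eqref{bes} add up
to at least $-0.4474N^{-1/3}$, because $|\cos N\phi|<2^{-1/2}$ whenever the
second is negative. Since $\sum_{p\ge3}p^{-7/3}<0.217$, we get
$N^{7/3}h>-2.18$. This is above $-\kappa$.

For $b\ge1$ we can set $\phi=0$. To see this, note that $\xi'(M)$ is convex on
$(0,2\pi)$, since
\begin{equation}
\xi'''=b\,\xi'^5\left(3b-2b\cos^2\xi-\cos\xi\right)\ge0 .
\end{equation}
The average of $\xi'$ over an interval with a given center thus increases with
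its width. Put $M_i=x_i+\pi$. For $0<\phi<\pi/N$, Eq.~\eqref{harm} and the
symmetry $\xi(2\pi-M)=2\pi-\xi(M)$ give
\begin{equation}
\frac{\partial h}{\partial\phi}
=2\phi-\frac1N\sum_i\left[\xi(M_i+\phi)-\xi(M_i-\phi)\right]
\ge2\phi-\frac\phi\pi(2\pi-2\xi_0)\ge0 .
\end{equation}
As $h$ is even in $\phi$, with period $2\pi/N$, we have
$h(be^{i\phi})\ge h(b)$.

For $1\le b\le b_*$, Eq.~\eqref{bes} gives $N^{7/3}h(b)\to-2^{7/3}\Psi(t)$
uniformly, by dominated convergence. For $b>b_*$, write $h(b)$ as the integral
of $S_w^2-\pi^2/(3N^2)$, and split it into three kinds of intervals. Between
$M_i$ and $M_{i+1}$, for $1\le i<N$, use $M$ as the variable. The integrand is a
second Legendre polynomial times the convex function $\xi'$, so the integral is
not negative. On $0<\xi<\xi_0$, $|S_w|$ is concave with a maximum above $\pi/N$,
so again the integral is not negative. There remains $\xi_0<\xi<\xi(\pi/N)$.
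Its length is at most $3\pi/(N\xi_0^2)$, because
$1-b\cos\xi_0=1-\xi_0\cot\xi_0\ge\xi_0^2/3$. Including the mirror images,
$h(b)\ge-\pi^2/(N^3\xi_0^2)>-N^{-7/3}$. This completes the proof of
Eq.~\eqref{hmin}.

The second property is that neighboring minima are separated by ridges,
\begin{equation}\label{ridge}
h(w)\ge-1.13\,N^{-7/3}\quad\text{if}\quad\cos N\phi\le0 .
\end{equation}
If $J_N(Nb)\ge0$, the first term in Eq.~\eqref{bes} is not negative, and the
others are bounded using $4\times0.675\sum_{p\ge2}p^{-7/3}<1.13$. If
$J_N(Nb)<0$, then $b>1$, and the same argument applies to $h(b)\le h(w)$.

\subsection{The potential and the transition}

We now restore the attractive term $-\lambda R$. Consider any configuration with
$E\le O(N^{-2})$. Then $D=O(N^{-2})$, and $b\le1+O(N^{-4/7})$ by
Eq.~\eqref{wall}. We claim that, with $w=2\ell_1$,
\begin{equation}\label{low}
E-\frac{\pi^2}{3N^2}\ge-\frac{\tau\,b^2}{N^{7/3}}+\min(h(w),0)+\frac R4
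-O(N^{-5/2}).
\end{equation}

Let $\psi$ have zero mean, with $\psi''=-S$. From its Fourier series,
\begin{equation}
(S,\psi)=R,\qquad\|\psi\|^2\le R/4,\qquad|\psi|\le2\sqrt R,\qquad
|\psi'|\le2\sqrt D .
\end{equation}
Let $I$ be the arc $|\xi|\le\delta=N^{-1/4}$, and $\bar I$ its complement. A
subscript restricts an integral to one of these. Note that
$\xi_0=O(N^{-2/7})\ll\delta$.

On $\bar I$, both $Y=X_w$ and $Y=X_w+\psi$ satisfy $Y'\ge c\,\xi^2$ and
$|Y''|\le b|\xi|+|S|$. The function ${\rm dist}^2(Y,\Lambda)-\pi^2/(3N^2)$ is
the derivative, with respect to $Y$, of a function of size $N^{-3}$. One
integration by parts gives
\begin{equation}\label{equi}
\|{\rm dist}(Y,\Lambda)\|_{\bar I}^2
=\left(1-\frac\delta\pi\right)\frac{\pi^2}{3N^2}+O(N^{-3}\delta^{-2}).
\end{equation}
Since $|S-\psi|\ge{\rm dist}(X_w+\psi,\Lambda)$, it follows that
\begin{align}
\|S\|_{\bar I}^2&=\|S-\psi\|_{\bar I}^2+2(S,\psi)_{\bar I}-\|\psi\|_{\bar I}^2
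\nonumber\\
&\ge\|S_w\|_{\bar I}^2+\tfrac74R-2|(S,\psi)_I|-O(N^{-5/2}).\label{out}
\end{align}
The bound on $|\psi|$ gives $2|(S,\psi)_I|\le R/4+6\delta\|S\|_I^2$.

On $I$ we have $\|S\|_I\ge\|S_w\|_I$. Indeed, up to a constant $\|S\|_I^2$ is
the sum in Eq.~\eqref{harm}, with each $\theta_i$ replaced by the nearest point
of $I$. If $\theta_i(w)$ is in $I$, it minimizes its term. If it lies to the
right, then $x_i>X_w$ throughout $I$, because $\delta\gg\xi_0$, and the term is
least at the right end. The left is similar.

By Eq.~\eqref{equi}, $\|S_w\|_I^2=h+O(\delta N^{-2})$. Adding the two regions,
\begin{equation}
D-\frac{\pi^2}{3N^2}\ge(1-6\delta)\,h+\tfrac32R-O(N^{-5/2}),
\end{equation}
which implies Eq.~\eqref{low}.

Conversely, take the configuration $\theta(w)$, with $b\le1+O(N^{-4/7})$.
Parseval's identity gives $D+|2\ell_1-w|^2/2\le\|S_w\|^2=O(N^{-2})$, and so
\begin{equation}\label{up}
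E(\theta(w))-\frac{\pi^2}{3N^2}\le-\frac{\tau\,b^2}{N^{7/3}}+h(w)+O(N^{-10/3}).
\end{equation}
Since $h$ is negligible unless $b\to1$, Eqs.~\eqref{hmin}, \eqref{low} and
\eqref{up} give
\begin{equation}\label{vac}
N^{7/3}\left(E_{\min}-\frac{\pi^2}{3N^2}\right)=\min(0,-\tau-\kappa)+o(1).
\end{equation}

We check next that for $-2\kappa\le\tau\le-\kappa/2$, a vacuum with
$b\le\frac12$ is exactly $x$. For such $b$ we can take $I$ to be empty, and the
error in Eqs.~\eqref{equi} and \eqref{out} becomes $O(bN^{-3}+N^{-4})$. Since
$E\le E(x)<\pi^2/(3N^2)$, this gives $b=O(N^{-2/3})$ and $R=O(N^{-11/3})$. By
Eq.~\eqref{harm} at $w=0$, the displacement $u=\theta-x$ has
$\|u\|_N=O(N^{-2/3})$.

The potential is a quartic polynomial in $u$,
\begin{equation}\label{quartic}
E-E(x)=\av{u\,Lu}+\lambda\left[\av{u^2\,\mathcal Tu}+\tfrac1{12}\av{u^4}
+\tfrac14\av{u^2}^2\right].
\end{equation}
The operator $\mathcal T$ annihilates constants and obeys
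$|\mathcal Tu|\le\pi\|u\|_N$. On the other modes $e^{inx}$,
\begin{equation}
L=1-\frac{\lambda\pi^2}{N^2}\left[\frac1{\sin^2(\pi n/N)}-\frac13\right],\qquad
\mathcal T=-\frac{i\pi}N\cot\frac{\pi n}N .
\end{equation}
Write $u=-a\sin(x-\phi')+\frac12a^2\sin2(x-\phi')+v$, where $v$ has no first
harmonic. The terms of order $a^4$ have the coefficient
$\frac3{32}-\frac3{16}+\frac3{32}+O(N^{-2})$. The terms of order $a^2v$ are
$a^2\av{v\sin2(x-\phi')}$ times $\frac34-1+\frac14+O(N^{-2})$. There are none of
order $a^5$. The quartic terms are convex, so we may bound them below by their
tangent at $v=0$. What remains is at least
\begin{equation}
\left[\tfrac12(1-\lambda)-O(N^{-4}+N^{-2}a^2+a^4)\right]a^2+c\,\|v\|_N^2 .
\end{equation}
Here $a^4=O(N^{-8/3})\ll1-\lambda$, and so $u=0$.

Because $E$ is linear in $\lambda$, the values of $\lambda\ge0$ for which $x$ is
a vacuum form an interval $[0,\lambda_d]$. For fixed $\tau$ slightly below
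$-\kappa$, Eq.~\eqref{low} forces $b\le\frac12$, so the vacuum is $x$. For fixed
$\tau>-\kappa$ it is not, by Eq.~\eqref{vac}. Hence the transition is at
\begin{equation}
\lambda_d=1-[2\kappa+o(1)]\,N^{-7/3}.
\end{equation}
Just above $\lambda_d$ the vacua have $b>\frac12$. Taking a limit, at
$\lambda_d$ there are deconfined vacua degenerate with $x$. By Eq.~\eqref{low},
every deconfined vacuum has $b\to1$.

For $\lambda\ge\lambda_d$, Eqs.~\eqref{low}, \eqref{up} and \eqref{vac} can be
summarized as
\begin{align}
N^{7/3}U&\ge\mu(b)+N^{7/3}\left[\min(h,0)+R/4\right]-o(1),\label{Ulow}\\
N^{7/3}U(\theta(w))&\le\mu(b)+N^{7/3}h+o(1).\label{Uup}
\end{align}

\subsection{Upper bound on the interface tension}

Fix $b_1<1$ and a smooth curve $w(t)$ with $b\le b_1$. On the path
$\theta(w(t))$ we have $N^{7/3}U\le\mu+o(1)$. With $\vartheta=\theta-\phi$,
Eq.~\eqref{kep} gives
\begin{equation}\label{vel}
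\dot\theta=\frac{-\dot b\sin\vartheta+b\dot\phi\cos\vartheta}{1+b\cos\vartheta}.
\end{equation}
At large $N$ the average over $i$ becomes an integral with weight
$1+b\cos\vartheta$. Since
\begin{equation}\label{ints}
\int\frac{d\vartheta}{2\pi}\frac{\sin^2\vartheta}{1+b\cos\vartheta}=\frac1{1+s},
\qquad
\int\frac{d\vartheta}{2\pi}\frac{\cos^2\vartheta}{1+b\cos\vartheta}=\frac1{s(1+s)},
\end{equation}
we find $\|\dot\theta\|_N^2\to G(\dot w)$.

The confined vacuum is $\theta(0)$. To reach a deconfined vacuum, whose loop is
$w_v$, we move radially from $b_1$ to $|w_v|$. For $b<1$, $U=O(N^{-7/3})$ and
$|\partial_b\theta_i|\le1/s$, so the cost is $O(N^{-7/6}\arccos b_1)$. For
$b>1$, $U=O(N^{-2})$ and $|\partial_b\theta_i|=O(1/\xi_0)=O((b-1)^{-1/2})$. As
$|w_v|\le1+O(N^{-4/7})$, this part costs $O(N^{-9/7})$. Lastly we go straight
from $\theta(w_v)$ to the vacuum. Both staircases are within $O(1/N)$ of
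$X_{w_v}$ in norm. By the third fact in Sec.~\ref{sec:rev}, $U=O(N^{-2})$ on
this segment, and it costs $O(N^{-3/2})$.

Taking $N\to\infty$ and then $b_1\to1$ shows that the left side of
Eq.~\eqref{red} does not exceed the right.

\subsection{Lower bound on the interface tension}

There are two ways in which a path might do better. It could use the higher
loops to lower its kinetic energy, or it could slide along the dip at the edge
of the disc. We exclude both by mapping every path to a curve in the disc which
is no longer.

Let $\gamma(b)=b^2/[s(1+s)]$, which increases to infinity as $b\to1$. Choose
$b_1<b_2<b_3<1$ with $\gamma(b_2)\ge64\,\gamma(b_1)$. Put $\bar b=\min(b,b_3)$
and $\bar s=(1-\bar b^2)^{1/2}$, and let $\bar G$ be $G$ with $s$ replaced by
$\bar s$. The sign $\lesssim$ will mean ``at most, up to a factor which tends to
one when $N\to\infty$ and then $b_1\to1$.''

To deal with the higher loops we correct the coordinate $w$. With
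$\vartheta=y-\phi$, define
\begin{equation}
f(y;w)=e^{i\phi}(f_1+if_2),\qquad
f_1=-\frac{(1+\bar s)\sin\vartheta}{1+\bar b\cos\vartheta},\qquad
f_2=\frac{\bar s(1+\bar s)\cos\vartheta}{1+\bar b\cos\vartheta}.
\end{equation}
This function and its derivatives in $y$ are Lipschitz in $w$, including at
$w=0$. By Eq.~\eqref{ints}, its first harmonic is $2ie^{iy}$. Hence
$f={\rm const}+2ie^{iy}+\partial_yZ$, where $Z(y;w)$ has only harmonics with
$|n|\ge2$. The corrected coordinate is
\begin{equation}
\omega=w+\av{Z(\theta;w)}.
\end{equation}

Suppose that $U\le N^{-9/4}$. Then $R=O(N^{-9/4})$ by Eq.~\eqref{Ulow}. The
average of any smooth function over the eigenvalues therefore equals its
integral with weight $1+b\cos\vartheta$, up to $O(\sqrt R)=O(N^{-9/8})$. Using
$\av{\dot\theta}=0$, we find
\begin{equation}\label{omega}
\omega=w+O(N^{-9/8}),\qquad
\dot\omega=\av{f\dot\theta}+O(N^{-9/8})\|\dot\theta\|_N .
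\end{equation}
Also $1+b\cos\vartheta\le(1+\bar b\cos\vartheta)(1+b)/(1+\bar b)$. Thus
$\av{f_1^2}\lesssim1+\bar s$, $\av{f_2^2}\lesssim\bar s(1+\bar s)$, and
$\av{f_1f_2}\to0$. Projecting $\dot\theta$ onto $f_1$ and $f_2$,
\begin{equation}\label{kin}
\bar G(\dot\omega)\lesssim\|\dot\theta\|_N^2 .
\end{equation}

To deal with the edge we move all of the angular motion onto the ridges of
Eq.~\eqref{ridge}. Choose a smooth function $\Omega(\nu)$ of period $2\pi$, such
that $0\le1+\Omega'\le4$, and $1+\Omega'=0$ unless $\cos\nu\le-\frac12$. Let
$\chi(b)$ rise smoothly from $0$ at $b_2$ to $1$ at $b_3$. For
$\omega=|\omega|e^{i\varphi}$, define
\begin{equation}
\hat w=\min(|\omega|,b_1)\,
\exp\left[i\varphi+i\chi(|\omega|)\,\Omega(N\varphi)/N\right].
\end{equation}
We claim that outside any fixed small disc about the origin,
\begin{equation}\label{contr}
\mu(|\hat w|)\,G(\dot{\hat w})\lesssim N^{7/3}\,U\,\|\dot\theta\|_N^2 .
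\end{equation}
The map from $\theta$ to $\hat w$ is Lipschitz, uniformly in $N$, so this is
clear if $U>N^{-9/4}$. Otherwise we use Eqs.~\eqref{Ulow} and \eqref{kin}, and
there are three cases.

If $|\omega|\le b_2$, then $h$ is negligible and $N^{7/3}U\ge\mu-o(1)$. Either
$\hat w=\omega$, or $\hat w$ is its radial projection onto the circle of radius
$b_1$. The projection decreases $G$, and changes $\mu$ only by a factor
$1+O(1-b_1)$.

If $b_2\le|\omega|\le b_3$, the same bound on $U$ holds. The angular velocity of
$\hat w$ is at most $4|\dot\varphi|+O(1/N)\|\dot\theta\|_N$. The choice of $b_2$
more than compensates for the factor of $4$.

If $|\omega|\ge b_3$, then $\hat w$ is at rest unless
$\cos N\varphi\le-\frac12$. The error in Eq.~\eqref{omega} is much less than
$1/N$, so in that event $\cos N\phi<0$. By Eq.~\eqref{ridge},
$N^{7/3}U\ge\mu(b)-1.13-o(1)$, which exceeds $\mu(b_1)/4$ for $b_1$ near one. We
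lose a factor of $4$ here and a factor of $16$ from the angular velocity. Both
are recovered from $\gamma(b_2)\ge64\,\gamma(b_1)$.

This proves Eq.~\eqref{contr}. The curve $\hat w(t)$ starts on the circle of
radius $b_1$. Up to $o(1)$, it ends at the origin for $\sigma_{od}$, and at an
angle $2\pi\Delta$ further along the circle for $\sigma_k$. Replace the part
between its first entry into the small disc and its last point there by a chord,
and extend the ends on the circle radially to $b=1$. The added length vanishes
as the small disc shrinks and $b_1\to1$. Integrating the square root of
Eq.~\eqref{contr} then completes the derivation of Eq.~\eqref{red}.

\section{Conclusions}\label{sec:con}

We have determined the leading behavior of the interface tensions near the
Gross-Witten-Wadia transition of the matrix model. At $T_d$ the barrier in the
potential, divided by $N^2$, falls as $N^{-7/3}$, and the tensions grow as
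$N^{5/6}$. The exponent $7/3$ is close to the value $2$ inferred numerically in
Ref.~\cite{LPS}. Since the dip has a width $\sim N^{-2/3}$, we expect the two to
be hard to tell apart at moderate $N$. Above $T_d$ the exponent is $3/5$, and to
leading order a wall of charge $k\le N/2$ costs as much as $k$ separate
crossings of the gap.

Some limits remain open. We have not computed $\alpha_k$ at $T_d$ when
$k/N\to0$, where Eq.~\eqref{red} shows only that it is $o(N^{5/6})$. Nor have we
followed the crossover from Eq.~\eqref{red} to Eq.~\eqref{main2}, or that from
Eq.~\eqref{main2} to Casimir scaling at high temperature.

Our results concern the model in mean field theory. The full barrier is
$\sim N^{-1/3}$, so terms of order $N^0$ which the model omits could change
Eq.~\eqref{main1}. The gauge theory itself appears to behave differently. On the
lattice $\alpha_{od}$ grows as $N^2$, with a small coefficient \cite{LTW}; a
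recent fit for $N\le10$ is $\alpha_{od}/T_d^3=0.0182(7)N^2-0.194(15)$
\cite{RRS}. For $N\le6$, Bursa and Teper \cite{BT} observe perfect wetting at
$k=N/2$, as we do, but they find Casimir scaling very close to $T_d$. Thus the
dependence on $k$ gives a second test of the model at large $N$, independent of
the size of $\alpha_{od}$. Just above $T_d$ the model gives
$\alpha_{N/2}/\alpha_{N/4}\to2$, while Casimir scaling gives $4/3$.

\end{document}
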